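\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title[Surface measures without nondegeneracy]{Surface measures without nondegeneracy for non Gaussian measures in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider probability measures on a Hilbert space whose curvature is bounded from above by a function with finite moments. Every level set of every nonconstant real analytic function, whatever its singularities, is shown to carry a locally finite surface measure for which the Divergence Theorem holds. For polynomials the measure is finite, and it satisfies a trace inequality with a constant linear in the degree. For bounded curvature we find the best bound for its mass, thus extending Kane's theorem on Gaussian surface area to non Gaussian measures and to all finite codimensions. The curvature condition is proved for the invariant measures of stochastic Burgers and reaction--diffusion equations, along the whole Cameron--Martin space of the linear equation.
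\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\nu$ be a Borel probability measure on a separable Hilbert space $(X,\|\cdot\|)$ of infinite dimension, and let $R$ be a positive, injective, self-adjoint Hilbert--Schmidt operator in $X$. We measure lengths in the space $H=R(X)$, with norm $|h|_H=\|R^{-1}h\|$. The corresponding gradient is $M\varphi=R\nabla\varphi$.

Our subject is the surface measure induced by $\nu$ on a level set $\Sigma=g^{-1}(0)$. In $\R^n$ an analytic hypersurface has locally finite area, and its singular points do not affect the Divergence Theorem. We prove the same in $X$, for a class of measures that includes invariant measures of nonlinear stochastic PDEs.

The construction of Airault and Malliavin \cite{AM} was adapted to differentiable measures by Bogachev and Malofeev \cite{BM} and by Da Prato, Lunardi and Tubaro \cite{DLT}. In \cite{DLT} a finite surface measure, traces and a Divergence Theorem are obtained under a nondegeneracy assumption, which forces $1/\|Mg\|$ to belong to every $L^p(X,\nu)$. This assumption fails for many polynomials, and it is hard to verify when $\nu$ is not explicit. For the Burgers and reaction--diffusion equations it is verified in \cite{DLT} for hyperplanes and, under a restriction on the noise, for centered spheres.

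The other known methods leave singular level sets out of control. The Hausdorff measure of Feyel and de La Pradelle \cite{FP} requires $\nu$ to be Gaussian. The constructions by local charts, from \cite{Ug} to the recent \cite{WYZ}, concern $C^1$ surfaces. The theory of $BV$ functions \cite{DL} gives, in the absence of nondegeneracy, finite perimeter for almost every sublevel set, but says nothing about a prescribed one.

We replace the nondegeneracy of $g$ by a condition on $\nu$ alone. Let $(e_j)$ be an orthonormal basis of eigenvectors of $R$, and let $P_n$ be the orthogonal projection on $X_n=\operatorname{span}\{e_1,\dots,e_n\}$.

\begin{Hypothesis}\label{h1}
There is a nonnegative $\kappa\in\bigcap_{q<\infty}L^q(X,\nu)$ such that
\begin{equation}\label{curv}
\int_X(\partial_h+t)^2\psi\,d\nu\ \ge\ -|h|_H^2\int_X\kappa\,\psi\,d\nu
\end{equation}
for all $n$, $h\in X_n$, $t\in\R$, and all $\psi=\psi_0\circ P_n$ with $0\le\psi_0\in C_b^\infty(X_n)$.
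\end{Hypothesis}

For a measure $e^{-V}dx$ in $\R^n$ and $\psi$ with compact support, the left hand side equals
\begin{equation}\label{formal}
\int\psi\,\big((\partial_hV+t)^2-\partial_h^2V\big)e^{-V}dx,
\end{equation}
and \eqref{curv} means $\nabla^2V\le\kappa I$. So Hypothesis \ref{h1} is an upper bound for the curvature of $\nu$. It involves neither convexity nor a reference Gaussian measure. The sets we consider are the following.

\begin{Hypothesis}\label{h2}
$\Sigma=g^{-1}(0)\ne\emptyset$, where $g:X\to\R^k$ and either
\begin{itemize}
\item[(a)] $k=1$ and $g$ is a nonconstant real analytic function, or
\item[(b)] $g$ is a continuous polynomial map and $g'(x)$ is onto for every $x\in\Sigma$.
\end{itemize}
Whenever $g$ is a polynomial map we set $D=\prod_{i=1}^k\deg g_i$.
\end{Hypothesis}

In case (a) nothing is asked of the gradient, and $g$ may be replaced by $g-r$ for any $r$ in its range. For a closed set $S$ let $\delta_S(x)=\inf\{|h|_H:\ h\in H,\ x+h\in S\}$, and let $\omega_k$ be the volume of the unit ball of $\R^k$. We show (Theorem \ref{main}) that the Minkowski approximations
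\begin{equation}\label{meps}
m_\eps=\frac1{\omega_k\eps^k}\,\one_{\{\delta_\Sigma<\eps\}}\,\nu
\end{equation}
converge locally, as $\eps\to0$, to a measure $\rho$ on $\Sigma$. For $k=1$ the Divergence Theorem holds with $\rho$ as surface measure (Theorem \ref{div}). For polynomials both statements are global, and for every $p>k$ and $\varphi\in C^1_b(X)$
\begin{equation}\label{introtrace}
\int_\Sigma|\varphi|^p\,d\rho\le C(k,p)\,D\,\mathcal N_p(\varphi),\qquad
\mathcal N_p(\varphi):=\int_X\big(\|M\varphi\|^p+(1+\kappa)^k|\varphi|^p\big)\,d\nu .
\end{equation}
The coefficients of $g$ do not enter. If $\kappa$ is constant, then
\begin{equation}\label{sharp}
\rho(\Sigma)\le D\Big(\frac{\kappa}{2\pi}\Big)^{k/2}.
\end{equation}

For hypersurfaces and the standard Gaussian measure of $\R^n$, \eqref{sharp} is a theorem of Kane \cite{Ka}. His proof counts zeros on the ellipses $x\cos t+y\sin t$, and so it depends on rotation invariance. The tube estimates of real algebraic geometry \cite{Lo,BL} have constants that grow with the dimension. To our knowledge \eqref{introtrace} and \eqref{sharp} are new for non Gaussian measures even in $\R^n$.

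The proof goes as follows. The complex zero set $Z$ of $g$ in $\C^n$ is a minimal variety, so its Gaussian density $\Theta(a,s)$, with center $a$ and variance $s$, increases with $s$ and is at most $D$. We have to show that the average of $\Theta(a,s)$ over \emph{real} centers $a$ is $O(s^{k/2})$. To this end we integrate by parts in $a$, in the monotonicity formula, along the normal directions of $Z$ only. There are $2k$ of them, so $n$ does not appear. The normal space is complex, so exactly half of its trace lies in the real directions, and this produces the exponent $k/2$.

The paper is organized in this way. Section 2 contains the first consequences of Hypothesis \ref{h1} and two localization lemmas. The finite dimensional estimates are proved in Section 3 and carried over to $X$ in Section 4. In Section 5 we construct $\rho$ and prove the integration by parts formula. Section 6 deals with explicit measures. In Section 7 we prove Hypothesis \ref{h1} for the invariant measures of both the equations studied in \cite{DLT}. Section 8 collects comments and the sources of the techniques.

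\section{Notation and preliminaries}

Hypothesis \ref{h1} is assumed in Sections 2, 4 and 5. The space $C^1_b(X)$ consists of the bounded $C^1$ functions with bounded gradient. A function is real analytic if, near each point, it is the restriction of a holomorphic function on an open subset of the complexification $X_\C$.

The vectors $h_j=Re_j$ are an orthonormal basis of $H$. Through $h_1,\dots,h_n$ we identify $X_n$ with $\R^n$ and its complexification with $\C^n$. Thus the Euclidean norm $|\cdot|$, and gradients and distances in these spaces, refer to the metric of $H$.

Let $\xi$ have law $\nu$, let $\beta_1,\beta_2,\dots$ be standard normal variables, independent of each other and of $\xi$, and set
$$\xi_n=P_n\xi+\frac1n\sum_{j\le n}\beta_jh_j .$$
Since $\sum_n\E\|\xi_n-P_n\xi\|^2<\infty$, we have $\xi_n\to\xi$ almost surely.

\begin{Lemma}\label{approx}
\begin{itemize}
\item[(i)] $\xi_n$ has a smooth density $e^{-V_n}$ in $\R^n$, and $\nabla^2V_n\le\kappa_nI$, where $\kappa_n$ is continuous and $\kappa_n(\xi_n)=\E[\kappa(\xi)\,|\,\xi_n]$.
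\item[(ii)] For every $h\in H$ there is $v_h\in\bigcap_{q<\infty}L^q(X,\nu)$ such that
\begin{equation}\label{ibp}
\int_X\partial_h\varphi\,d\nu=\int_X\varphi\,v_h\,d\nu,\qquad\varphi\in C^1_b(X).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
Let $G$ be the density of $\xi_n-P_n\xi$. The density of $\xi_n$ is $u(a)=\int G(a-P_nx)\,\nu(dx)$, and we put $\kappa_n(a)=u(a)^{-1}\int\kappa(x)G(a-P_nx)\,\nu(dx)$. With $\psi(x)=G(a-P_nx)$, \eqref{curv} reads $\partial_h^2u-2t\partial_hu+t^2u\ge-|h|^2\kappa_nu$. The choice $t=\partial_hu/u$ gives (i).

The functions $\partial_hu/u$ and $\partial_h^2u/u$, evaluated at $\xi_n$, are conditional expectations of polynomials in the $\beta_j$, so they have all moments. Hence for even $q$ and $h\in X_n$ we may integrate by parts:
$$\int(\partial_hV_n)^qu=(q-1)\int(\partial_hV_n)^{q-2}\,\partial_h^2V_n\,u\le(q-1)|h|^2\int(\partial_hV_n)^{q-2}\kappa_nu .$$
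By the H\"older and Jensen inequalities, $\|\partial_hV_n\|_{L^q(u)}\le C_q|h|$ with $C_q^2=(q-1)\|\kappa\|_{L^{q/2}(\nu)}$. So for $h\in H$,
$$|\E\,\partial_{P_nh}\varphi(\xi_n)|\le C_q|h|_H\,(\E|\varphi(\xi_n)|^{q'})^{1/q'} .$$
Letting $n\to\infty$, (ii) follows by duality.
\end{proof}

By (ii), $M$ is closable in $L^p(X,\nu)$ for $p>1$. As in \cite{DLT}, the domain of its closure is called $W^{1,p}(X,\nu)$. The next two lemmas make up for the lack of local compactness. We write $\overline B$ for the closed unit ball of $X$.

\begin{Lemma}\label{cutoff}
Let $S\subset X$ be closed and nonempty, and let $\eps>0$. There are closed sets $S_n\subset S+5\eps(R+1/n)\overline B$ decreasing to $\{\delta_S\le4\eps\}$, and functions $\zeta_n\in C^1_b(X)$ supported in $S_n$, such that $0\le\zeta_n\le1$, $\zeta_n=1$ near $S$, and $\|M\zeta_n\|\le2/\eps$. In particular $\delta_S$ is a Borel function.
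\end{Lemma}

\begin{proof}
The Hilbert norms $\|(R+1/n)^{-1}\cdot\|$ are equivalent to $\|\cdot\|$, increase with $n$, and are at most $|\cdot|_H$. Let $d_n$ be the distance from $S$ in the $n$-th norm, and let $S_n=\{d_n\le4\eps\}$. If $x$ belongs to every $S_n$, then $x-(R+1/n)w_n\in S$ for some $w_n$ with $\|w_n\|\le4\eps+1/n$. Let $w$ be a weak limit point of $(w_n)$. Since $R$ is compact, $x-Rw\in S$, so that $\delta_S(x)\le4\eps$. The converse inclusion is clear.

The Lasry--Lions regularization \cite{LL} gives a $C^1$ function $\tilde d_n$, which is $1$-Lipschitz in the $n$-th norm and differs from $\min(d_n,5\eps)$ by less than $\eps$. Take $\zeta_n=\theta(\tilde d_n/\eps)$, where $\theta$ is smooth and nonincreasing, $|\theta'|\le2$, $\theta=1$ on $(-\infty,2]$ and $\theta=0$ on $[3,\infty)$.
\end{proof}

\begin{Lemma}\label{glue}
Let $\mathcal L(\psi)=\int_\Omega\partial_h\psi\,d\nu+\int_X\psi\,d\lambda$, where $\Omega$ is a Borel set, $h\in H$ and $\lambda$ is a finite signed measure. Let $\varphi\in C_b^1(X)$. If every point has a neighborhood such that $\mathcal L(\varphi\psi)=0$ for all $\psi\in C^1_b(X)$ supported in it, then $\mathcal L(\varphi)=0$.
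\end{Lemma}

\begin{proof}
Apply Lemma \ref{cutoff} to a compact set $S$, with $\eps=1$. The set $S+5R\overline B$ is compact. So there are finitely many $\psi_i\in C^1_b(X)$, each supported in one of the given neighborhoods, whose sum is $1$ near this set, and hence on $S_n$ for large $n$. For such $n$ we have $\mathcal L(\varphi\zeta_n)=0$, and therefore
$$|\mathcal L(\varphi)|=|\mathcal L(\varphi(1-\zeta_n))|\le C(\nu+|\lambda|)(X\setminus S),$$
with $C$ independent of $S$ and $n$. By tightness the right hand side can be made arbitrarily small.
\end{proof}

\section{Estimates in finite dimension}

We regard $\C^n$ as $\R^{2n}$, with its real scalar product. Let $Z$ be a complex analytic subset of pure codimension $k<n$ of an open set $\mathcal U\subset\C^n$, and let $\mu$ be the Hausdorff measure $\mathcal H^{2n-2k}$ restricted to $Z$. We use the following classical facts (\cite[\S\S14--15]{Ch}, \cite[5.4.19]{Fe}).
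\begin{itemize}
\item At $\mu$-a.e.\ $z$ the set $Z$ is a complex manifold. We call $T_z$ the tangent space and $\Pi_z$ the orthogonal projection on the normal space.
\item $Z$ is stationary: $\int\dv_{T_z}F\,d\mu=0$ for every $F\in C^1_c(\mathcal U;\C^n)$.
\item The density $\lim_{r\to0}\mu(B(b,r))/(\omega_{2n-2k}r^{2n-2k})$ is at least $1$ at every $b\in Z$.
\item If $Z$ is algebraic of degree at most $D$, then $\mu(B(a,r))\le D\omega_{2n-2k}r^{2n-2k}$ for all $a$ and $r$. In this case stationarity extends to fields with Gaussian decay.
\end{itemize}
The normal space has a real orthonormal basis of the form $u_1,iu_1,\dots,u_k,iu_k$, and $|\re u_j|^2+|\re(iu_j)|^2=1$. Hence
\begin{equation}\label{half}
\Tr_{\R^n}\Pi_z=\Tr_{i\R^n}\Pi_z=k,
\end{equation}
where $\Tr_T$ denotes the trace of a quadratic form on the real subspace $T$.

We work with a weight $\chi_s(z)\ge0$, in one of two situations.
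\begin{itemize}
\item[(A)] $\mathcal U=\C^n$, $Z$ is algebraic of degree at most $D$, and $\chi\equiv1$. We put $s_1=\infty$.
\item[(B)] $\chi$ is continuous on $[0,s_1]\times\C^n$, of class $C^2$ for $s>0$, and vanishes for $z$ outside a compact subset of $\mathcal U$. Moreover, for every real subspace $T$,
\begin{equation}\label{weight}
\partial_s\chi+\tfrac12\Tr_T\nabla^2\chi\ge s^{-1/2}|\nabla\chi| .
\end{equation}
\end{itemize}
For $a\in\C^n$ and $0<s<s_1$ set
$$\Gamma=\Gamma_s(z-a)=(2\pi s)^{-n}e^{-|z-a|^2/2s},\qquad
\Theta(a,s)=(2\pi s)^k\int\chi_s\Gamma\,d\mu,\qquad \alpha=\frac{\Pi_z(z-a)}s .$$
The first lemma is a form of Huisken's monotonicity formula \cite{Hu}, localized as in \cite{Ec} and with a moving center as in \cite{Zh}.

\begin{Lemma}\label{mono}
We have
\begin{equation}\label{huisken}
\partial_s\Theta\ge(2\pi s)^k\int\Big(\frac12\chi|\alpha|^2+s^{-1/2}|\nabla\chi|\Big)\Gamma\,d\mu .
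\end{equation}
For $b\in Z$ we have $\Theta(a,s)\ge\chi_0(b)e^{-|a-b|^2/2s}$, provided in case {\rm(B)} that $|a-b|\le\sqrt s$. In case {\rm(A)}, $\Theta\le D$.
\end{Lemma}

\begin{proof}
The heat equation gives $2\partial_s\Gamma=\Tr_{T_z}\nabla^2\Gamma+(|\alpha|^2-2k/s)\Gamma$. Stationarity, applied to $\chi\nabla\Gamma-\Gamma\nabla\chi$, gives $\int\chi\Tr_{T_z}\nabla^2\Gamma\,d\mu=\int\Gamma\Tr_{T_z}\nabla^2\chi\,d\mu$. Together with \eqref{weight}, these prove \eqref{huisken}.

Let $c=(a-b)/s$. Stationarity, applied to $\chi\Gamma c$, shows that the derivative of $\Theta(\cdot,t)$ along $c$ is
$$(2\pi t)^k\int\langle\chi\alpha+(I-\Pi_z)\nabla\chi,\,c\rangle\,\Gamma\,d\mu .$$
In case (B) we have $|c|\le t^{-1/2}$ for $t\le s$. So in both cases \eqref{huisken} yields
$$\frac d{dt}\Theta(b+tc,t)\ge-\frac{|c|^2}2\,\Theta(b+tc,t),\qquad 0<t\le s .$$
Since $\Gamma_t(z-b-tc)=\Gamma_t(z-b)e^{\langle z-b,c\rangle-t|c|^2/2}$ and the density at $b$ is at least $1$, we have $\liminf_{t\to0}\Theta(b+tc,t)\ge\chi_0(b)$. The lower bound follows. The bound $\Theta\le D$ follows by integrating the estimate for $\mu(B(a,r))$ in $r$.
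\end{proof}

The following proposition is the central estimate of the paper. Its constant does not depend on $n$.

\begin{Proposition}\label{key}
Let $V\in C^2(\R^n)$ satisfy $\nabla^2V\le\kappa I$, with $\kappa\ge0$ continuous. Let $p>k$, $0<s_0<s_1$, $s_0\le1$ and $\varphi\in C^1_b(\R^n)$. Assume that $\Theta(a,s_0)\le\Lambda$ on the support of $\varphi$. Then for $0<s\le s_0$
\begin{equation}\label{keyeq}
s^{-k/2}\int_{\R^n}\Theta(a,s)|\varphi|^pe^{-V}da\le C(k,p,s_0)\,\Lambda\int_{\R^n}\big(|\nabla\varphi|^p+(1+\kappa)^k|\varphi|^p\big)e^{-V}da .
\end{equation}
\end{Proposition}

\begin{proof}
Call $\mathcal N$ the last integral and $Y(s)$ the left hand side. We may assume that $\mathcal N<\infty$ and then, by truncation, that $\varphi$ has compact support. Put $f=|\varphi|^p\in C^1_c(\R^n)$ and
$$E_s[F]=s^{-k/2}(2\pi s)^k\int_Z\int_{\R^n}F(a,z)\,\chi_s(z)\,\Gamma_s(z-a)\,e^{-V(a)}\,da\,\mu(dz).$$
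Then $Y=E_s[f]$, and by \eqref{huisken}
\begin{equation}\label{Y1}
2Y'\ge E_s[f|\alpha|^2]-\frac ks\,Y .
\end{equation}
We show that the first term almost compensates the second one.

\smallskip
\emph{Step 1: integration by parts in the normal directions.} Fix a smooth point $z=x+iy$ of $Z$, and define
$$w(a)=\Pi_z\Big(\frac{x-a+2iy}s+\nabla V(a)\Big),\qquad a\in\R^n .$$
This choice is made so that
$$2\alpha-w=\Pi_z\Big(\frac{x-a}s-\nabla V\Big)=\Pi_z\nabla_a\log(\Gamma e^{-V}).$$
Let $0<\tau<1$ and $L=\sqrt{k/(s\tau)}$. Let $\pi_L$ be the nearest point projection of the normal space onto its centered ball of radius $L$. Put $w_L=\pi_L(w)$, and consider the locally Lipschitz vector field $\re w_L$ on $\R^n$.

If $J$ is the restriction of $\Pi_z$ to $\R^n$, the derivative of this field is a.e.\ equal to $J^*QJ(\nabla^2V-I/s)$. Here $Q=I$ where $|w|\le L$, and $Q=\pi_L'(w)$ elsewhere. In either case $Q$ is symmetric and $0\le Q\le I$. Since $\Tr J^*J=k$ by \eqref{half},
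$$\dv(\re w_L)\le k\kappa-\frac ks\one_{\{|w|\le L\}} .$$
The divergence of $f\,\Gamma e^{-V}\re w_L$ has zero integral over $\R^n$. Integrating this identity with respect to $\chi_s\mu$, we obtain
\begin{equation}\label{Y2}
E_s[f\langle2\alpha-w,w_L\rangle]\ge\frac ksE_s[f\one_{\{|w|\le L\}}]-kE_s[\kappa f]-L\,E_s[|\nabla f|].
\end{equation}
On the other hand $\langle w,w_L\rangle\ge|w_L|^2$ and $\frac ks\one_{\{|w|>L\}}\le\tau|w_L|^2$. Therefore
$$\langle2\alpha-w,w_L\rangle+\frac ks\one_{\{|w|>L\}}\le2|\alpha||w_L|-(1-\tau)|w_L|^2\le\frac{|\alpha|^2}{1-\tau}.$$
Combining this with \eqref{Y2} and \eqref{Y1} gives
\begin{equation}\label{Y3}
2Y'\ge-\frac{k\tau}s\,Y-kE_s[\kappa f]-\sqrt{\frac k{s\tau}}\;E_s[|\nabla f|].
\end{equation}

\emph{Step 2: integration in $s$.} For $s<s_0$ take $\tau=s^\eta$, with $\eta>0$ to be chosen, and set $b=s^{\eta-1}$. We use the elementary inequalities
$$\kappa\le b+b^{1-k}\kappa^k,\qquad
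s^{-\frac{1+\eta}2}|\varphi|^{p-1}|\nabla\varphi|\le bf+b^{1-p}s^{-\frac{p(1+\eta)}2}|\nabla\varphi|^p .$$
Since $\Theta$ increases with $s$, both $E_s[\kappa^kf]$ and $E_s[|\nabla\varphi|^p]$ are at most $\Lambda s^{-k/2}\mathcal N$. So \eqref{Y3} gives
$$Y'\ge-Cs^{\eta-1}Y-C\Lambda\mathcal N\,(s^{c_1}+s^{c_2}),$$
where $C=C(k,p)$ and
$$c_1=(k-1)(1-\eta)-\frac k2,\qquad c_2=(p-1)(1-\eta)-\frac{p(1+\eta)}2-\frac k2 .$$
For $\eta=0$ these exponents equal $k/2-1$ and $(p-k)/2-1$. We may thus fix $\eta=\eta(k,p)>0$ such that $c_1,c_2>-1$. All the coefficients are then integrable at $0$, and Gronwall's lemma gives $Y(s)\le C(Y(s_0)+\Lambda\mathcal N)$. Finally, $Y(s_0)\le\Lambda s_0^{-k/2}\mathcal N$.
\end{proof}

For constant $\kappa$ and $\varphi\equiv1$ the computation can be done without any loss.

\begin{Proposition}\label{best}
In case {\rm(A)}, let $e^{-V}$ be a probability density with $V\in C^2(\R^n)$ and $\nabla^2V\le\kappa I$, where $\kappa>0$ is a constant. Then
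\begin{equation}\label{laplace}
\int_{\R^n}e^{-\dist(a,Z)^2/2s}\,e^{-V}da\le D\Big(\frac{\kappa s}{1+\kappa s}\Big)^{k/2},\qquad s>0,
\end{equation}
and consequently
\begin{equation}\label{crofton}
\int_{Z\cap\R^n}e^{-V}\,d\mathcal H^{n-k}\le D\Big(\frac\kappa{2\pi}\Big)^{k/2}.
\end{equation}
Equality holds in \eqref{crofton} for the centered Gaussian measure with covariance $I/\kappa$ and the complexification of any union of $D$ distinct linear subspaces of codimension $k$.
\end{Proposition}

\begin{proof}
Let $u_s(z)=\int\Gamma_s(z-a)e^{-V(a)}da$ and $\kappa(s)=\kappa/(1+\kappa s)$. The function $F=e^{\kappa|\cdot|^2/2-V}$ is log-convex. Completing the square,
$$u_s(x+iy)=(2\pi s)^{-n}e^{-\kappa(s)|x|^2/2-|y|^2/2s}\int_{\R^n}F\Big(\frac x{1+\kappa s}+b\Big)e^{-(\kappa+1/s)|b|^2/2}\,db .$$
The last integral is log-convex in $x$, by the H\"older inequality. Hence $\nabla^2u_s\ge u_s\nabla^2\log u_s\ge-u_sQ_s$, where $Q_s$ is multiplication by $\kappa(s)$ on $\R^n$ and by $1/s$ on $i\R^n$.

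Put $I(s)=\int u_s\,d\mu=(2\pi s)^{-k}\int\Theta(a,s)e^{-V}da$. By the heat equation, stationarity and \eqref{half},
$$I'(s)=\frac12\int\Tr(\Pi_z\nabla^2u_s)\,d\mu\ge-\frac k2\Big(\kappa(s)+\frac1s\Big)I(s).$$
(The first equality holds for each kernel $\Gamma_s(\cdot-a)$. It can be integrated in $a$ because the bound for $\mu(B(a,r))$ is uniform in $a$.) Thus
$$s\mapsto\Big(\frac{1+\kappa s}s\Big)^{k/2}\int\Theta(a,s)e^{-V}da$$
is nondecreasing. Its limit at infinity is at most $\kappa^{k/2}D$, and \eqref{laplace} follows from the lower bound in Lemma \ref{mono}.

The real algebraic set $Z\cap\R^n$ has dimension at most $n-k$. So, up to an $\mathcal H^{n-k}$-null set, it is a smooth submanifold of dimension $n-k$, possibly empty. Divide \eqref{laplace} by $(2\pi s)^{k/2}$, use normal coordinates over a compact subset of this manifold, and let $s\to0$. An exhaustion gives \eqref{crofton}. The last assertion is immediate.
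\end{proof}

\section{A trace inequality}

We first recall the Weierstrass preparation theorem. Let $g$ be a real analytic function near $x_0\in X$, with $g(x_0)=0$, that does not vanish identically near $x_0$. The first nonzero term of its Taylor series is nonzero at some $h\in\bigcup_nX_n$ with $|h|_H=1$. Let $X'=\{x:\langle x,R^{-2}h\rangle=0\}$. Near $x_0$ the zeros of $g$ are those of
\begin{equation}\label{weier}
\mathcal W(x_0+z'+th)=t^m+\sum_{j<m}c_j(z')\,t^j,\qquad z'\in X'_\C,\ t\in\C,
\end{equation}
where the $c_j$ are bounded and holomorphic near $0$, and real on $X'$. The usual proof, which writes the power sums of the small roots as contour integrals in $t$, does not depend on the dimension of $X'$.

The measures $m_\eps$ and the quantity $\mathcal N_p$ were defined in \eqref{meps} and \eqref{introtrace}.

\begin{Theorem}\label{trace}
\begin{itemize}
\item[(i)] Let $g$ be a polynomial map satisfying Hypothesis \ref{h2}. For $p>k$, $0<\eps\le1$ and $\varphi\in C^1_b(X)$,
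\begin{equation}\label{traceeps}
\int_X|\varphi|^p\,dm_\eps\le C_p\,\mathcal N_p(\varphi),
\end{equation}
with $C_p=C(k,p)D$. If $\kappa$ is constant, we also have
\begin{equation}\label{laplaceX}
\int_Xe^{-\delta_\Sigma^2/2s}\,d\nu\le D(\kappa s)^{k/2},\qquad s>0 .
\end{equation}
\item[(ii)] Let $k=1$. Let $\Sigma$ be a closed set that coincides near $x_0$ with the zero set of a real analytic function, not identically zero near $x_0$. There are an open ball $O$ centered at $x_0$, $\eps_0>0$ and constants $C_p$ such that \eqref{traceeps} holds for $p>1$, $\eps\le\eps_0$ and all $\varphi\in C^1_b(X)$ supported in $O$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Step 1: the sets $Z_n$ and the weights.} In case (i) let $Z_n$ be the union of the irreducible components of codimension $k$ of $\{z\in\C^n:g(z)=0\}$. Its degree is at most $D$, by B\'ezout's inequality \cite[Example 8.3.1]{Fu}. We are in situation (A), and we take $O=X$, $s_0=\eps_0=1$, $\Lambda=D$.

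In case (ii) we may assume $x_0\in\Sigma$. Choose $r$ so small that \eqref{weier} is defined, and describes $\Sigma$, for $\|z-x_0\|<2r$. For $n$ so large that $h\in X_n$, set
$$\mathcal U=\{z\in\C^n:\|z-x_0\|<2r\},\quad Z_n=\mathcal U\cap\{\mathcal W=0\},\quad
\chi_s(z)=\big(r^2+K\sqrt s-\|z-x_0\|^2\big)_+^3 .$$
On $\mathcal U$ the convex function $\|z-x_0\|^2$ has gradient of length at most $4r\|R\|$ and Laplacian at most $4\Tr R^2$. Therefore (B) holds with $K=8r\|R\|+4\Tr R^2$ and $s_1=\min(1,r^4/K^2)$.

Let $s_0=s_1/2$ and $O=\{x:\|x-x_0\|<r/4\}$. We claim that $\Theta(a,s_0)\le\Lambda$ for $a\in O\cap X_n$, with $\Lambda$ independent of $n$. Take $0\le\eta\in C_c^\infty(s_0,s_1)$ with $\int\eta(s)s^{-1}ds=1$. By the Poincar\'e--Lelong formula, $2\pi\mu\le\Delta\log|\mathcal W|$. Since $\Theta$ increases with $s$ and $\Delta\Gamma=2\partial_s\Gamma$,
\begin{align*}
\Theta(a,s_0)&\le\int\!\!\int_{\mathcal U}\eta\,\log|\mathcal W|\;\Delta(\chi\Gamma)\,dz\,ds\\
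&=\int\!\!\int_{\mathcal U}\log|\mathcal W|\,\Big(\eta\Delta\chi-\frac{2\eta}s\,\partial_{z-a}\chi-2\partial_s(\eta\chi)\Big)\Gamma\,dz\,ds .
\end{align*}
The expression in parentheses is bounded uniformly in $n$; for the middle term, note that $|\partial_{z-a}\chi|\le C\|z-x_0\|\,\|z-a\|$. On each complex line parallel to $h$ we have $\log|\mathcal W|=\sum_{j\le m}\log|t-t_j|$, where $t$ and the roots $t_j$ stay bounded in $\mathcal U$. The conditional density of $t$ under the probability $\Gamma\,dz$ is at most $(2\pi s_0)^{-1}$. So $\int_{\mathcal U}\big|\log|\mathcal W|\big|\,\Gamma\,dz$ is bounded uniformly in $n$, and the claim follows.

Choose $\eps_0$ with $\eps_0^2\le s_0$ and $\|R\|\eps_0\le r/4$. In both cases Lemma \ref{mono} now gives
\begin{equation}\label{lower}
\Theta(a,\eps^2)\ge c\qquad\text{if } a\in O\cap X_n,\ \ \dist(a,Z_n)<\eps\le\eps_0,
\end{equation}
with $c=e^{-1/2}$ in case (i) and $c=e^{-1/2}(3r^2/4)^3$ in case (ii).

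\smallskip
\emph{Step 2: persistence of zeros.} Let $x\in O$ with $\delta_\Sigma(x)<\eps$, where $\eps\le\eps_0$ in case (ii), and let $X_n\ni x_n\to x$. We show that $\dist(x_n,Z_n)<\eps$ for large $n$. In case (ii) we write $g$ for $\mathcal W$.

Take $u\in H$ with $|u|_H<\eps$ and $x+u\in\Sigma$. There are $u_1,\dots,u_k\in\bigcup_nX_n$ such that $t=0$ is an isolated zero of $\C^k\ni t\mapsto g(x+u+\sum t_iu_i)$. Under Hypothesis \ref{h2}(b) we can also take it nondegenerate. The maps $t\mapsto g(x_n+P_nu+\sum t_iu_i)$ converge to this one uniformly near $0$. By Hurwitz's theorem, or by the inverse function theorem, they have isolated zeros $t^{(n)}\to0$.

Let $z_n\in\C^n$ be the corresponding zeros of $g$. A component of $\{g=0\}$ through $z_n$ has codimension at most $k$, since there are $k$ equations. It has codimension at least $k$, since it meets a $k$-dimensional affine space in an isolated point. So $z_n\in Z_n$, and $|z_n-x_n|\to|u|_H<\eps$.

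\smallskip
\emph{Step 3: passage to the limit.} We apply Proposition \ref{key} to $V_n$, with $s=\eps^2$. By \eqref{lower}, Lemma \ref{approx}(i) and Jensen's inequality,
$$\eps^{-k}\,\E\big[\one_{\{\dist(\xi_n,Z_n)<\eps\}}|\varphi(\xi_n)|^p\big]\le C\Lambda\,\E\big[\|M\varphi(\xi_n)\|^p+(1+\kappa(\xi))^k|\varphi(\xi_n)|^p\big].$$
Step 2 and Fatou's lemma on the left, and dominated convergence on the right, give \eqref{traceeps}. In the same way \eqref{laplace} gives \eqref{laplaceX}.
\end{proof}

In particular $\nu(\Sigma)=0$ under Hypothesis \ref{h2}.

\section{Construction of surface measures}

In this section Hypothesis \ref{h2} holds. A point $x_0\in\Sigma$ is called \emph{regular} if, near $x_0$, $\Sigma$ is the zero set of a real analytic $\R^k$-valued map $G$ with $G'(x_0)$ onto. The other points of $\Sigma$ are \emph{singular}. They form a closed set, which is empty in case (b).

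Let $\mathcal G$ be the Gram matrix of $MG_1,\dots,MG_k$. It is invertible near $x_0$, because $R$ is injective. Replacing $G$ by $\mathcal G^{-1/2}G$, we shall always assume that $\mathcal G=I$ on $\Sigma$. Near regular points we use the usual method of image measures.

\begin{Lemma}\label{regular}
Every regular point is the center of a ball $B$ with the following property. For each $\varphi\in C^1_b(X)$ supported in $B$, the measure $(\varphi\nu)\circ G^{-1}$ has a continuous density $q_\varphi$, and $\int\varphi\,dm_\eps\to q_\varphi(0)$ as $\eps\to0$.
\end{Lemma}

\begin{proof}
On a small ball $B'$ the first two derivatives of $G$ and the matrix $\mathcal G^{-1}$ are bounded. We may also assume that there are $u_1,\dots,u_k\in H$ and smooth functions $a_{ij}$ on $B'$, bounded with their gradients, such that $\sum_ia_{ij}\partial_{u_i}G_l=\delta_{jl}$. Let $B$ be a smaller concentric ball, and let $0\le\phi\in C^1_b(X)$ be supported in $B'$ and equal to $1$ on $B$.

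Put $p=k+1$ and $\psi=b\phi^p$, where $b\in C^1_b(X)$ and $\inf b>0$. By \eqref{ibp}, for $\theta\in C_c^\infty(\R^k)$,
$$\int(\partial_j\theta)(G)\,\psi\,d\nu=\int\theta(G)\,w_j\,\psi\,d\nu,\qquad
w_j=\sum_i\Big(a_{ij}v_{u_i}-\frac{\partial_{u_i}(a_{ij}\psi)}\psi\Big)\in L^p(\psi\nu).$$
So the partial derivatives of $\lambda=(\psi\nu)\circ G^{-1}$ are measures with densities in $L^p(\lambda)$ with respect to $\lambda$. It follows that $\lambda$ has a density $q\in W^{1,1}(\R^k)$ with $\int|\nabla q/q|^pq<\infty$. Then $q^{1/p}\in W^{1,p}(\R^k)$, and $q$ is continuous. Any $\varphi$ as in the statement is the difference of two such functions $\psi$, so $q_\varphi$ is continuous.

Let $x\in B$. If $x+u\in\Sigma$ and $|u|_H$ is small, Taylor's formula at $x+u$ gives $|G(x)|\le|u|_H+C|u|_H^2$. Conversely, let $|G(x)|$ be small. The map $t\mapsto G(x+\sum t_iRMG_i(x))$ has derivative $\mathcal G(x)$ at $0$, so it vanishes at some $t=-\mathcal G(x)^{-1}G(x)+O(|G(x)|^2)$. Thus $x$ is within $O(|G(x)|)$ of $\Sigma$, whence $\mathcal G(x)=I+O(|G(x)|)$ and
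$$\delta_\Sigma(x)\le|\mathcal G(x)^{1/2}t|\le|G(x)|+C|G(x)|^2 .$$
Hence, for small $\eps$, the sets $\{\delta_\Sigma<\eps\}$ and $\{|G|<\eps\}$ differ in $B$ only where $\big||G|-\eps\big|\le C\eps^2$. This part of $B$ has measure $O(\eps^{k+1})$, since $(\phi^p\nu)\circ G^{-1}$ has a continuous density. The conclusion follows.
\end{proof}

The second lemma says that the singular points are removable.

\begin{Lemma}\label{singular}
Let $k=1$ and $x_0\in\Sigma$. There are a ball $B$ centered at $x_0$, an exponent $p\in(1,2)$ and functions $\zeta^j\in C^1_b(X)$, each equal to $1$ near the singular points in $B$, such that $\mathcal N_p(\varphi\zeta^j)\to0$ for every $\varphi\in C^1_b(X)$ supported in $B$.
\end{Lemma}

\begin{proof}
We use \eqref{weier}. Let $t_1,\dots,t_m\in\C$ be the roots of $t\mapsto\mathcal W(x_0+x'+th)$, and let $l$ be the largest number of distinct roots as $x'$ ranges over a small ball of $X'$. The symmetric function
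$$\mathcal D(x')=\sum_{I\subset\{1,\dots,m\},\ |I|=l}\ \ \prod_{i,j\in I,\ i<j}(t_i-t_j)^2$$
is real analytic. It is nonzero exactly when there are $l$ distinct roots, since then all its nonzero terms are equal. In particular it does not vanish identically near $0$.

Near a point where $\mathcal D\ne0$ no root can split. So a real root of multiplicity $i$ stays real, and it is the only nearby zero of $\partial_h^{i-1}\mathcal W$, a simple one. The corresponding points of $\Sigma$ are therefore regular. If $\mathcal D(0)\neq0$ there is nothing more to prove, and we assume $\mathcal D(0)=0$.

Let $S$ be the intersection of $\{\mathcal W=\mathcal D=0\}$ with a small closed ball around $x_0$. It lies in a closed cylinder $\Sigma'=\{x_0+x'+th:\ \|x'\|\le r',\ \mathcal D(x')=0,\ t\in\R\}$. Theorem \ref{trace}(ii), applied to $\Sigma'$, gives a ball $B'$ centered at $x_0$ such that
$$\nu(B'\cap\{\delta_{\Sigma'}<\eps\})\le C\eps\qquad\text{for small }\eps .$$
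Let $B$ be a smaller concentric ball, and put $F=B\cap\{\delta_S<\eps\}$. On $F$ we have $|\mathcal W|\le C\eps$. Hence a line parallel to $h$ meets $F$ in a set of length at most $C\eps^{1/m}$, and it meets $F$ only if it lies in $\{\delta_{\Sigma'}<\eps\}$.

Take $\phi\in C^1_b(X)$ supported in $B'$ and equal to $1$ on $B$. By \eqref{ibp},
$$\int\big(\psi(x+\tau h)-\psi(x)\big)\phi(x)\,\nu(dx)=\int_0^\tau\!\!\int\psi(x+th)\,(\phi v_h-\partial_h\phi)(x)\,\nu(dx)\,dt$$
for $\psi\in C^1_b(X)$. This is an identity between finite measures, so it holds for $\psi=\one_F$. Choosing $\tau$ so large that $B'+\tau h$ misses $B$, and using the H\"older inequality, we get
$$\nu(F)\le C\eps^{1/m}\int_{B'\cap\{\delta_{\Sigma'}<\eps\}}(1+|v_h|)\,d\nu\le C\eps^{1+1/(2m)} .$$
Consequently the sets of Lemma \ref{cutoff} satisfy $\nu(B\cap S_n)\le C\eps^{1+1/(2m)}$ for some $n=n(\eps)$. The associated functions $\zeta_n$ have gradient at most $2/\eps$. Letting $\eps\to0$ along a sequence, they have the required properties with $p=1+1/(4m)$.
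\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let Hypotheses \ref{h1} and \ref{h2} hold. There is a unique Borel measure $\rho$ such that every point of $X$ has an open neighborhood $O$ with $\rho(O)<\infty$ and
$$\lim_{\eps\to0}\int_X\varphi\,dm_\eps=\int_X\varphi\,d\rho$$
for all bounded continuous $\varphi$ supported in $O$. It is concentrated on the regular points of $\Sigma$. Moreover $O$ can be chosen so that, for $p>k$ and $\varphi\in C^1_b(X)$ supported in $O$,
\begin{equation}\label{tracerho}
\int_\Sigma|\varphi|^p\,d\rho\le C_p\,\mathcal N_p(\varphi).
\end{equation}
If $g$ is a polynomial map, one can take $O=X$ and $C_p=C(k,p)D$. If in addition $\kappa$ is constant, then $\rho(\Sigma)\le D(\kappa/2\pi)^{k/2}$.
\end{Theorem}

\begin{proof}
In the polynomial case let $\phi\equiv1$ and $O=X$. Otherwise let $\phi\in C^1_b(X)$, $0\le\phi\le1$, be supported in a ball given by Theorem \ref{trace}(ii), and equal to $1$ on a smaller concentric ball $O$. Put $\lambda_\eps=\phi^{k+1}m_\eps$. By \eqref{traceeps}, for $k<p\le k+1$ and small $\eps$,
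\begin{equation}\label{lam}
\int|\psi|^p\,d\lambda_\eps\le\int|\phi\psi|^p\,dm_\eps\le C\mathcal N_p(\psi),\qquad\psi\in C^1_b(X).
\end{equation}
Let $\theta$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. By dominated convergence, $\mathcal N_p(\theta(\|x\|/r))\to0$ as $r\to\infty$, and $\mathcal N_p(\theta(\|x-P_nx\|/r))\to0$ as $n\to\infty$ for each $r>0$. So the measures $\lambda_\eps$ have bounded masses and, uniformly in $\eps$, give small mass to the complement of an arbitrarily thin neighborhood of a suitable bounded finite dimensional set. They are therefore tight.

Let $\lambda$ be a weak limit point as $\eps\to0$. It is concentrated on $\Sigma$, because $\|h\|\le\|R\|\,|h|_H$. It satisfies \eqref{lam}, so by Lemma \ref{singular} it does not charge the singular set. Near each regular point it is determined by Lemma \ref{regular}. Hence there is only one limit point, and $\lambda_\eps$ converges weakly.

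The restrictions of these limits to the sets $O$ agree on overlaps, and they define $\rho$. Uniqueness is clear, and \eqref{tracerho} follows from \eqref{traceeps}. Finally,
$$(2\pi s)^{-k/2}\int_Xe^{-\delta_\Sigma^2/2s}\,d\nu=\int_0^\infty m_{t\sqrt s}(X)\;\frac{\omega_k\,t^{k+1}e^{-t^2/2}}{(2\pi)^{k/2}}\,dt,$$
and the fraction is a probability density. For polynomial $g$ and constant $\kappa$, we let $s\to0$ and use Fatou's lemma and \eqref{laplaceX} to get the last assertion.
\end{proof}

\subsection{Integration by parts formulae}

Let $k=1$, and let $\Omega$ be a union of connected components of $X\setminus\Sigma$, for instance $\Omega=\{g<0\}$. In a suitable neighborhood of a regular point the sets $\{G<0\}$ and $\{G>0\}$ are connected. So there $\one_\Omega=a\one_{\{G<0\}}+b\one_{\{G>0\}}$, with $a,b\in\{0,1\}$. We set
$$\mathbf n=(a-b)\,MG .$$
This vector does not depend on the choice of $G$. It is the exterior unit normal where $\Omega$ lies on exactly one side of $\Sigma$, and it is zero at the other regular points.

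\begin{Theorem}\label{div}
Let Hypotheses \ref{h1} and \ref{h2}{\rm(a)} hold, and let $O$ be as in Theorem \ref{main}, so that $O=X$ if $g$ is a polynomial. For every $z\in X$ and every $\varphi\in C^1_b(X)$ supported in $O$,
\begin{equation}\label{gauss}
\int_\Omega\langle M\varphi,z\rangle\,d\nu=\int_\Omega\varphi\,v_{Rz}\,d\nu+\int_\Sigma\varphi\,\langle\mathbf n,z\rangle\,d\rho .
\end{equation}
\end{Theorem}

\begin{proof}
Put $h=Rz$, and let $\mathcal L(\varphi)$ be the difference of the two sides, with $\rho$ restricted to $O$. It has the form required in Lemma \ref{glue}. All functions $\psi$ below belong to $C^1_b(X)$ and are supported in $O$.

If $\psi$ is supported in a ball that misses $\Sigma$, then $\mathcal L(\psi)=0$ by \eqref{ibp}. Suppose next that $\psi$ is supported close to a regular point. Let $\theta$ be smooth, equal to $a$ on $(-\infty,-1]$ and to $b$ on $[1,\infty)$. By \eqref{ibp},
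$$\int\theta(G/\eps)\,(\partial_h\psi-\psi v_h)\,d\nu=-\frac1\eps\int_\R\theta'(y/\eps)\,q_{\psi\partial_hG}(y)\,dy .$$
As $\eps\to0$ the right hand side tends to $(a-b)q_{\psi\partial_hG}(0)$, which is $\int\psi\langle\mathbf n,z\rangle\,d\rho$ by Lemma \ref{regular}. So again $\mathcal L(\psi)=0$. By Lemma \ref{glue}, $\mathcal L(\psi)=0$ whenever $\psi$ vanishes near the singular set.

Now let $\psi$ be supported in one of the balls of Lemma \ref{singular}. Then $\mathcal L(\psi(1-\zeta^j))=0$. By the H\"older inequality and \eqref{tracerho},
$$|\mathcal L(\psi)|=|\mathcal L(\psi\zeta^j)|\le C\mathcal N_p(\psi\zeta^j)^{1/p}\to0 .$$
A second application of Lemma \ref{glue} gives $\mathcal L(\varphi)=0$.
\end{proof}

\begin{Corollary}\label{sobolev}
Let $g$ be a polynomial map and $k<q<p$. Restriction to $\Sigma$ extends to a bounded trace operator from $W^{1,p}(X,\nu)$ to $L^q(\Sigma,\rho)$. If $\kappa$ is bounded one can take $q=p$. For $k=1$, formula \eqref{gauss} holds for all $\varphi\in W^{1,p}(X,\nu)$, and $\Omega$ has finite perimeter in the sense of \cite{DL}, at most $CD\int_X(1+\kappa)\,d\nu$ with an absolute constant $C$.
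\end{Corollary}

\begin{proof}
By the H\"older inequality $\mathcal N_q(\varphi)\le C\|\varphi\|_{W^{1,p}}^q$, and this holds with $q=p$ if $\kappa$ is bounded. The statements on Sobolev functions follow from \eqref{tracerho} by density. Formula \eqref{gauss} says that the derivative of $\one_\Omega$ is the vector measure $-\mathbf n\rho$. Its mass is estimated by \eqref{tracerho} with $\varphi\equiv1$ and $p=2$.
\end{proof}

Suppose that $g$ also satisfies the assumptions of \cite{DLT}, and let $\sigma^g_0$ be the measure constructed there. Comparing the two integration by parts formulae shows that, on $\{\nabla g\ne0\}$, $\rho$ is the normalized surface measure $\|Mg\|\sigma_0^g$ of that paper.

\section{Gaussian, weighted Gaussian and product measures}

The centered Gaussian measure $N_{0,R^2}$ satisfies Hypothesis \ref{h1} with $\kappa=1$, by \eqref{formal}. For $g(x)=\prod_{j\le d}\langle x,e_j\rangle$ we have $\rho(\Sigma)=d/\sqrt{2\pi}$, so \eqref{sharp} is attained in every degree.

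Let $\nu=wN_{0,R^2}$, with $w$ and $\log w$ in $W^{1,q}(X,N_{0,R^2})$ for every $q$, as in \cite[\S6]{DLT}. Here Hypothesis \ref{h1} may fail. However, for fixed $\eps$ the Gaussian inequality \eqref{traceeps} extends by density to $\varphi w^{1/p}$. This gives \eqref{traceeps} for $\nu$, with $1+\|M\log w\|^p$ in place of $(1+\kappa)^k$. Apart from the statements on bounded $\kappa$, Section 5 uses only this inequality and \eqref{ibp}, which holds for $\nu$ by \cite[\S6]{DLT}. So, with this change of weight, Theorems \ref{main} and \ref{div} hold for these measures too.

Next, let $\nu$ be the law of $\sum_j\eta_jh_j$, where the $\eta_j$ are independent, with a common density $e^{-U}$ of finite variance, $U\in C^2(\R)$ and $U''\le\kappa$. By \eqref{formal}, Hypothesis \ref{h1} holds with the constant $\kappa$, and so does \eqref{sharp}. The function $U$ need not be convex, and by Kakutani's theorem $\nu$ is singular with respect to $N_{0,R^2}$ unless it coincides with it. Since \eqref{curv} is linear in $\nu$, the same constant works for every mixture of translates of such measures.

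Finally, consider the measures of \cite[\S7]{DLT}. They are the laws of $\sum_j\mu_j^{1/(2m)}\eta_je_j$, where $m\ge1$, $\sum_j\mu_j^{1/m}<\infty$, and the $\eta_j$ are independent with density proportional to $e^{-|t|^{2m}/(2m)}$. Take
$$Re_j=\sigma_j\,\mu_j^{1/(2m)}e_j,\qquad\sigma_j=(\log(j+1))^{-(m-1)/(2m)} .$$
By \eqref{formal}, \eqref{curv} holds with $\kappa=(2m-1)\sup_j\sigma_j^2|\eta_j|^{2m-2}$. This function has all moments, because a union bound shows that $\sup_j|\eta_j|^{2m}/\log(j+1)$ has an exponential tail. Up to the logarithmic factors $\sigma_j$ and a constant, $R$ is the square root of the covariance.

\section{Invariant measures of SPDEs}

Let $X=L^2(0,1)$, and let $A$ be the Dirichlet Laplacian, with eigenfunctions $e_j=\sqrt2\sin(j\pi\,\cdot)$. We write $\|x\|_\sigma=\|(-A)^{\sigma/2}x\|$. A prime on an element of $X$ denotes the space derivative, and a dot the time derivative. Consider
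\begin{equation}\label{spde}
dU=(AU+f(U))\,dt+(-A)^{-\gamma/2}dW,
\end{equation}
where $W$ is a cylindrical Wiener process, in the two cases of \cite[\S8]{DLT}:
\begin{itemize}
\item reaction--diffusion: $0\le\gamma<1$, and $f$ is the composition with a decreasing polynomial of odd degree $d>1$ that vanishes at $0$;
\item Burgers: $\gamma=0$ and $f(x)=(x^2)'$; we set $d=2$.
\end{itemize}
We use the following known facts (\cite[Ch.~4]{DP}, \cite[Prop.~2.3]{DD07}, \cite[\S8]{DLT}). The equation has a pathwise unique mild solution, for initial data in $L^{2d}(0,1)$ in the first case and in $X$ in the second. It has a unique invariant measure $\nu$, and
\begin{equation}\label{moments}
\int_X\|x\|_{L^q(0,1)}^m\,\nu(dx)<\infty\qquad\text{for all } 1\le q,m<\infty .
\end{equation}
We take $R=(-A)^{-(1+\gamma)/2}$. Then $|h|_H=\|h\|_{1+\gamma}$, and $H$ is the Cameron--Martin space of the invariant measure of the linear equation. The operators used in \cite{DLT}, on the basis of \cite{DD16,DD17}, are $(-A)^{-\beta}$ with $\beta>(1+\gamma)/2$. Hypothesis \ref{h1} for our $R$ implies it for those.

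\begin{Theorem}\label{spdethm}
In both cases $\nu$ satisfies Hypothesis \ref{h1}. Hence Theorems \ref{main} and \ref{div} and Corollary \ref{sobolev} apply to $\nu$.
\end{Theorem}

From now on $U$ is a stationary solution. The proof rests on a criterion that requires no exponential moments.

\begin{Lemma}\label{girsanov}
Suppose that for each $h\in\bigcup_nX_n$ there are progressively measurable $X$-valued processes $y,c_1,\dots,c_d$ on $[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] $y(0)=0$, $y(1)=h$, and $\E\int_0^1\|c_i\|^2dt<\infty$ for each $i$.
\item[(ii)] For every $\eps\in\R$, $U+\eps y$ is the mild solution of \eqref{spde} with $dW$ replaced by $dW+c^\eps dt$, where $c^\eps=\sum_i\eps^ic_i$.
\item[(iii)] $c_2=\mathcal B(h,h)$ with $\mathcal B$ bilinear. There is a random variable $K$ with all moments, the same for all $h$, such that
$$\int_0^1\|c_1\|^2dt\le K|h|_H^2,\qquad\sum_{j,l}\int_0^1\|\mathcal B(h_j,h_l)\|^2dt\le K .$$
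\end{itemize}
Then Hypothesis \ref{h1} holds.
\end{Lemma}

\begin{proof}
Let $\ell_\eps=-\int_0^1\langle c^\eps,dW\rangle-\frac12\int_0^1\|c^\eps\|^2dt$, and let $\Psi\ge0$ be a bounded Borel function. Set $c^\eps$ equal to zero from the first time that $\int_0^t\|c^\eps\|^2$ reaches $N$. Girsanov's theorem applies to this truncated drift. Under the new probability, the solution started at $U(0)$ and driven by the shifted noise has law $\nu$ at time $1$. On the event $\{\int_0^1\|c^\eps\|^2<N\}$ this solution is $U+\eps y$, and the Girsanov density is $e^{\ell_\eps}$. Letting $N\to\infty$,
$$\int_X\Psi\,d\nu\ge\E\big[\Psi(U(1)+\eps h)\,e^{\ell_\eps}\big].$$
Take $\Psi=\psi(\cdot-\eps h)$, with $\psi$ as in Hypothesis \ref{h1}. Since $e^x\ge1+x$, for $t\in\R$
$$e^{-t\eps}\int_X\psi(x-\eps h)\,\nu(dx)\ge\E\big[\psi(U(1))\,(1-t\eps+\ell_\eps)\big].$$
Both sides are smooth in $\eps$, the right one being a polynomial, and they agree at $\eps=0$. Comparing second derivatives at $0$,
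$$\int_X(\partial_h+t)^2\psi\,d\nu\ge-\E\Big[\psi(U(1))\Big(\int_0^1\|c_1\|^2dr+2\int_0^1\langle\mathcal B(h,h),dW\rangle\Big)\Big].$$
Let $\mathcal M$ be the infinite matrix with entries $\int_0^1\langle\mathcal B(h_j,h_l),dW\rangle$. By (iii) and the Burkholder inequality, its Hilbert--Schmidt norm has all moments. So \eqref{curv} holds with $\kappa(x)=\E[K+2\|\mathcal M\|_{HS}\,|\,U(1)=x]$.
\end{proof}

In both examples we start from $\bar y(t)=te^{(1-t)A}h$. An expansion in eigenfunctions shows that
\begin{equation}\label{ybar}
|\bar y(t)|_H\le|h|_H,\qquad\int_0^1\|\dot{\bar y}-A\bar y\|_\gamma^2\,dt\le C|h|_H^2 .
\end{equation}
When needed, the dependence on $h$ is shown by a superscript.

\subsection{Reaction--diffusion equations}

The space $D((-A)^{\gamma/2})$ consists of the functions whose extension by zero lies in $H^\gamma(\R)$. By the Gagliardo formula for the norm, $E=D((-A)^{\gamma/2})\cap L^\infty(0,1)$ is a Banach algebra, and it contains $H^1_0(0,1)$. In the formula
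$$U(1)=e^AU(0)+\int_0^1e^{(1-r)A}f(U(r))\,dr+\int_0^1e^{(1-r)A}(-A)^{-\gamma/2}dW(r)$$
the first two terms have all moments in $H^1_0$, by \eqref{moments} and $\|e^{\tau A}x\|_1\le C\tau^{-1/2}\|x\|$. The third is a Gaussian element of $D((-A)^{\gamma/2})\cap C[0,1]$. So $\|x\|_E$ has all moments under $\nu$.

We apply Lemma \ref{girsanov} with $y=\bar y$. By Taylor's formula, (ii) holds with
$$c_1=(-A)^{\gamma/2}\big(\dot{\bar y}-A\bar y-f^{(1)}(U)\bar y\big),\qquad
c_i=-\frac1{i!}(-A)^{\gamma/2}\big(f^{(i)}(U)\,\bar y^i\big),\quad i\ge2 .$$
Here $\mathcal B(h,\tilde h)=-\frac12(-A)^{\gamma/2}(f^{(2)}(U)\bar y^h\bar y^{\tilde h})$. We have $\|\bar y(t)\|_E\le C|h|_H$ and $\|\bar y^{h_j}(t)\|_E\le C/j$. By \eqref{ybar} and the algebra property, (i) and (iii) hold with
$$K=C\int_0^1(1+\|U(t)\|_E)^{2d}\,dt .$$
This proves Theorem \ref{spdethm} in the first case.

\subsection{Burgers equation}

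Now $(U\bar y)'$ is only a distribution, so $\bar y$ has to be corrected. We postpone the compensation of this term, in the spirit of the time shifted Girsanov method \cite{MS,MRS}. We also add a random damping, which keeps the correction bounded by a deterministic constant.

Multiplication by $y\in H^1_0$ is bounded in $L^2$ and in $H_0^1$. Differentiation maps $L^2$ to $H^{-1}$ and $H^1_0$ to $L^2$. By interpolation,
\begin{equation}\label{product}
\|(xy)'\|_{-3/4}\le C\|x\|_{1/4}\|y\|_1 .
\end{equation}
Let $N_t=1+\sup_{0\le r\le t}\|U(r)\|_{1/4}$. We check that $N_1$ has all moments. Start the stationary solution at time $-1$, and let $W_A$ be the corresponding stochastic convolution, a continuous Gaussian process in $D((-A)^{1/8})$. For $t\in[0,1]$,
\begin{align*}
\|U(t)-W_A(t)\|_{1/4}&\le C\|U(-1)\|+C\int_{-1}^t(t-r)^{-5/8}\|U(r)\|_{L^4}^2\,dr\\
&\le C\|U(-1)\|+C\Big(\int_{-1}^1\|U(r)\|_{L^4}^6\,dr\Big)^{1/3},
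\end{align*}
and \eqref{moments} applies.

For a constant $b\ge1$ put $\lambda_t=(bN_t)^{16}$, and define the linear operator
$$(\mathcal Ty)(t)=2\int_0^t\frac{1-t}{1-r}\;e^{-\int_r^t\lambda_\sigma d\sigma}\;e^{(t-r)A}\big(U(r)y(r)\big)'\,dr .$$
Since $\lambda$ is nondecreasing,
\begin{equation}\label{damp}
N_r\,e^{-\int_r^t\lambda_\sigma d\sigma}\le b^{-1}\lambda_r^{1/16}e^{-(t-r)\lambda_r}\le b^{-1}(t-r)^{-1/16}.
\end{equation}
Using \eqref{product} and $\|e^{\tau A}x\|_1\le C\tau^{-7/8}\|x\|_{-3/4}$, we get
$$\|(\mathcal Ty)(t)\|_1\le\frac Cb\int_0^t(t-r)^{-15/16}\|y(r)\|_1\,dr .$$
We fix $b$ so large that, for every path of $U$, $\mathcal T$ has norm at most $1/2$ both in $L^\infty(0,1;H)$ and in $L^2(0,1;H)$. Let $y=\sum_{i\ge0}\mathcal T^i\bar y$ and $z=\mathcal Ty=y-\bar y$. The process $y$ is adapted and linear in $h$, and
\begin{equation}\label{ybounds}
\sup_t\|y(t)\|_1\le2|h|_H,\qquad\int_0^1\|y^{h_j}\|_1^2\,dt\le4\int_0^1\|\bar y^{h_j}\|_1^2\,dt\le\frac C{j^2}.
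\end{equation}
By \eqref{product}, \eqref{damp} and $\|e^{\tau A}x\|\le C\tau^{-3/8}\|x\|_{-3/4}$,
\begin{equation}\label{zbound}
\|z(t)\|\le C|h|_H(1-t)\int_0^t\frac{(t-r)^{-7/16}}{1-r}\,dr\le C|h|_H(1-t)^{9/16}.
\end{equation}
So $y(0)=0$ and $y(1)=h$. By its definition, $z$ is the mild solution of
$$\dot z=Az+2(Uy)'-\Big(\lambda_t+\frac1{1-t}\Big)z,\qquad z(0)=0 .$$
Hence (ii) of Lemma \ref{girsanov} holds with
$$c_1=\dot{\bar y}-A\bar y-\Big(\lambda_t+\frac1{1-t}\Big)z,\qquad c_2=-(y^2)',\qquad\mathcal B(h,\tilde h)=-(y^hy^{\tilde h})' .$$
By \eqref{ybar} and \eqref{zbound}, $\int_0^1\|c_1\|^2dt\le C\lambda_1^2|h|_H^2$.

It remains to estimate $\mathcal B$. By \eqref{ybounds}, the value of $y^h(t)$ at any point of $(0,1)$ is a linear functional of $h\in H$ with norm at most $C$. Thus $\sum_l|y^{h_l}(t)|^2\le C$ pointwise, and
$$\sum_{j,l}\int_0^1\|(y^{h_j}y^{h_l})'\|^2\,dt\le C\sum_j\int_0^1\|y^{h_j}\|_1^2\,dt\le C .$$
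So (i) and (iii) hold with $K=C\lambda_1^2$, and the proof of Theorem \ref{spdethm} is complete. \qed

\section{Final remarks and bibliographical notes}

\emph{1. The hypotheses.} First order differentiability of $\nu$, as assumed in \cite{DLT}, does not give dimension free bounds. Consider in $\R^n$ the probability density proportional to $\exp(-(|x|^2-n)^2)$. Its logarithmic derivatives along unit vectors are bounded in each $L^q$, uniformly in $n$, while the sphere of radius $\sqrt n$ has surface measure of order $\sqrt n$. For analytic $g$ the finiteness of $\rho$ is only local in general, as the function $g(x)=\sin\exp(\langle x,e_1\rangle^4)$ shows for a Gaussian measure.

\smallskip
\emph{2. Traces.} In \cite{DLT} it is asked whether traces of $W^{1,p}$ functions on a sphere are $p$-integrable with the same $p$, even for Gaussian measures. For bounded $\kappa$, Corollary \ref{sobolev} gives a positive answer on every algebraic hypersurface, with respect to the normalized measure $\rho$. It does not settle the version of the question for the unnormalized measure $\sigma^g_r$, nor the version in \cite{CL} for functions defined only inside the ball.

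\smallskip
\emph{3. The techniques.} Estimating real zero sets through complex ones is familiar from the work of Donnelly and Fefferman \cite{DF}. The lower bound for $\Theta$ in Lemma \ref{mono} also appears, for zero sets of entire maps, in Klartag's paper \cite{Kl}. The use of a Hessian bound for a solution of the heat equation inside a monotonicity formula, as in Proposition \ref{best}, is due to Hamilton \cite{Ha}. What we add is the averaging over real centers, which gains the factor $s^{k/2}$ through \eqref{half}, and the truncated integration by parts of Proposition \ref{key}, which allows test functions and unbounded curvature. The continuity argument in Lemma \ref{regular} is standard in Malliavin calculus, see \cite{Bo}. Shifting the final value of a solution by a change of noise is F.-Y. Wang's method for first order integration by parts formulae \cite{Wa}; Lemma \ref{girsanov} is a one sided version of it at second order.

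\end{document}
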